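# Numerical choice by backward induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders and Taranovsky proved that numerical choice for $\Pi^1_1$ formulas, its bounded version, and a domination principle for real functions are each equivalent to $\mathsf{ATR}_0$ over $\mathsf{RCA}_0$. We give a simpler proof of the full theorem. The choice function names the loser of a game with infinitely many players, and is defined by one two-line recursion. The reversal is an application of König's lemma to trees with at most one path. We use no comparison of ordinals, constructible sets, $\Sigma^1_1$ choice or Turing jumps.

## 1. The theorem

We work in second-order arithmetic, with the standard codings of [S]. All formulas may have number and set parameters. *Exact* and *bounded numerical choice* are the following schemes, for $\varphi\in\Pi^1_1$:

$$\forall n\,\exists m\,\varphi(n,m)\ \to\ \exists g\,\forall n\,\varphi(n,g(n)),\tag{ENC}$$

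$$\forall n\,\exists m\,\varphi(n,m)\ \to\ \exists g\,\forall n\,\exists m\le g(n)\,\varphi(n,m).\tag{BNC}$$

**Theorem** (Sanders and Taranovsky [ST, Theorem 2.3]). *The following are equivalent over $\mathsf{RCA}_0$.*

- **(a)** $\mathsf{ATR}_0$.
- **(b)** *$\Sigma^1_1$ separation: if no number satisfies both of the $\Sigma^1_1$ formulas $\psi_0,\psi_1$, then some set contains every $n$ with $\psi_0(n)$ and no $n$ with $\psi_1(n)$.*
- **(c)** $\mathsf{BNC}$.
- **(d)** $\mathsf{ENC}$.
- **(e)** *Every $F:\mathbb R\to\mathbb R$ that is the lim sup of a sequence of continuous functions, and is non-zero for at most one argument on each unit interval, is dominated by a continuous function.*

In (e), $F$ is given by a sequence of codes for continuous functions whose lim sup exists at every real. Our proof works whether or not unit intervals are required to have integer endpoints.

### Previous work

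The classical result behind (a)⇒(d) is Kreisel's selection theorem for $\Pi^1_1$ relations on numbers [Kr]. Its usual proof selects a witness of least ordinal rank. The equivalence of (a) and (b) is [S, V.5.1]. The equivalence of (a) with comprehension for trees having at most one path is [S, V.5.2]. Weihrauch analogues of these two equivalences are in [KMP].

The only previous proof of the full theorem that I know is the one in [ST].

- For (a)⇒(d), it assigns an ordinal $\alpha_{n,m}$ to each true $\varphi(n,m)$. It bounds $\alpha=\sup_n\min_m\alpha_{n,m}$ by converting $\exists m\,\varphi(n,m)$ to $\Pi^1_1$ form, with control on the resulting ordinal. It then finds a choice function in $L_{\alpha+1}(Z)$, where $Z$ codes the parameters. This relies on the development of ordinals and constructibility inside $\mathsf{ATR}_0$.
- For (c)⇒(a), it bounds halting times relative to jump hierarchies. It converts transfinite recursion into a bounded recursion, and argues that this recursion terminates and is consistent.
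- For (e)⇒(a), it indicates how to adapt that argument, using the $\Pi^0_2$ definition of jump hierarchies and a coding by reals.

### What is new

The main contribution is the proof of (a)⇒(d) in Section 2. It replaces the ordinal analysis by the explicit rule (1), whose correctness is a check of two cases. Sections 3 and 4 prove the reversals through one elementary statement about trees. This removes the oracle computations and the termination argument, and gives an explicit function for (e).

Several ideas are borrowed. Blackwell [B] used a two-player game to prove reduction for two coanalytic sets; our game has one player for each candidate witness. Backward induction is classical [Ku]; see [AS] for well-founded games. Lemma 1 is the argument of [S, V.5.1–V.5.2], reproved here so that neither theorem is assumed. The idea of applying $\mathsf{BNC}$ to an object that is unique if it exists is from [ST].

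### Background

Trees are subtrees of $\mathbb N^{<\mathbb N}$ containing the empty sequence $\langle\rangle$. Paths are infinite. A *child* of $s$ is a sequence $s^\frown\langle a\rangle$. Pairs are coded bijectively by numbers.

Over $\mathsf{RCA}_0$, the system $\mathsf{ACA}_0$ is equivalent to $\Sigma^0_1$ comprehension [S, III.1.3]. We use four basic theorems of $\mathsf{ACA}_0$.

1. **König's lemma.** An infinite, finitely branching tree has a path [S, III.7.2].
2. **Boundedness.** A continuous function is bounded on each closed bounded interval [S, §IV.2].
3. **Kleene–Brouwer order.** This order, in which children precede their parent, well-orders any tree without a path [S, V.1.3].
4. **Normal form.** For arithmetical $\psi(i,Y)$, there is a sequence of trees $T_i$ such that the paths of $T_i$ correspond one-to-one to the sets $Y$ satisfying $\psi(i,Y)$ [S, V.1.4, V.5.4].

The last fact is Skolemization by least witnesses. Write $\psi$ using only the quantifier $\exists$. A path codes $Y$ together with one function for each subformula $\exists y\,\chi(\bar x,y)$. The value of this function at $\bar x$ is $0$ if there is no witness, and is otherwise one more than the least witness. These functions are determined by $Y$, and their joint correctness is a $\Pi^0_1$ condition.

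For a well-order $(A,\prec)$ and $Y\subseteq\mathbb N\times A$, put $Y^a=\{(n,b)\in Y:b\prec a\}$. The system $\mathsf{ATR}_0$ is $\mathsf{ACA}_0$ together with the assertion, for each arithmetical $\theta$ and each well-order, that some $Z\subseteq\mathbb N\times A$ satisfies

$$(n,a)\in Z\ \leftrightarrow\ \theta(n,a,Z^a)\qquad(n\in\mathbb N,\ a\in A).\tag{R}$$

## 2. Transfinite recursion gives choice

**Proof of (a)⇒(d).** Suppose $\forall n\,\exists m\,\varphi(n,m)$. By the normal form, take trees $T_{n,m}$ such that $\varphi(n,m)$ holds if and only if $T_{n,m}$ has no path.

For each $n$, picture a game in which players $0,1,2,\dots$ take turns. Player $m$ tries to write down a path of $T_{n,m}$, one entry per turn. The first player who cannot move loses.

Formally, fix a primitive recursive $\pi:\mathbb N\to\mathbb N$ taking every value infinitely often. Move $i$ belongs to player $\pi(i)$. For a sequence $s$, let $(s)_m$ be the subsequence of entries $s(i)$ with $\pi(i)=m$. The tree of positions is

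$$P_n=\{s:\ (s)_m\in T_{n,m}\text{ for all }m\}.$$

A path of $P_n$ would give a path of $T_{n,m}$ for every $m$. So $P_n$ has no path.

Label each $s\in P_n$ with a loser. The player to move passes the loss to someone else whenever possible:

$$
\ell_n(s)=\begin{cases}
\text{the least }m\ne\pi(|s|)\text{ that labels a child of }s\text{ in }P_n,&\text{if there is one},\\
\pi(|s|),&\text{otherwise.}
\end{cases}\tag{1}
$$

To obtain all the labels at once, join the trees $P_n$ under a new root. The resulting tree has no path, and (1) is an arithmetical recursion along its Kleene–Brouwer order. So the function

$$g(n)=\ell_n(\langle\rangle)$$

exists in $\mathsf{ATR}_0$. We show that it is a choice function.

Fix $n$, put $m=g(n)$, and suppose that $T_{n,m}$ has a path $f$. Call $s\in P_n$ *good* if $\ell_n(s)=m$ and $(s)_m$ is an initial segment of $f$. The root is good. Moreover, every good $s$ has a good child $t$.

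- If $\pi(|s|)=m$, extend $s$ by the next entry of $f$, namely $f(|(s)_m|)$. The result $t$ is in $P_n$. Its label is $m$, since otherwise the first clause of (1) would give $\ell_n(s)\ne m$.
- If $\pi(|s|)\ne m$, then $s$ received its label by the first clause of (1). So some child $t\in P_n$ has label $m$, and $(t)_m=(s)_m$.

Starting at the root and always taking the least good child gives a path of $P_n$, a contradiction. Hence $T_{n,g(n)}$ has no path, that is, $\varphi(n,g(n))$ holds. ∎

**Proof of (d)⇒(c) and (d)⇒(b).** The first is immediate. For the second, $\mathsf{ENC}$ gives $g:\mathbb N\to\{0,1\}$ with $\neg\psi_{g(n)}(n)$ for all $n$. The set $\{n:g(n)=1\}$ is a separator. ∎

## 3. Bounds give transfinite recursion

Consider the following principle of bounding unique paths.

> **(U)** If each tree in a sequence $(T_i)$ has at most one path, then there is $g$ such that $f(k)\le g(i,k)$ for all $i,k$ and every path $f$ of $T_i$.

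**Lemma 1.** *Over $\mathsf{ACA}_0$, each of (U) and (b) implies $\mathsf{ATR}_0$.*

**Proof.** Fix a well-order $(A,\prec)$ and an arithmetical $\theta$. Let $H(a,Y)$ be the arithmetical formula saying that $a\in A$, that $Y=Y^a$, and that $Y$ satisfies (R) at every $b\prec a$. For each $a$ there is at most one such $Y$, because two of them cannot have a first level of disagreement.

It suffices to find $Z\subseteq\mathbb N\times A$ such that, for all $n,a,Y$,

$$H(a,Y)\ \to\ \big[(n,a)\in Z\leftrightarrow\theta(n,a,Y)\big].\tag{2}$$

Indeed, if $Z$ satisfies (R) at every $b\prec a$, then $H(a,Z^a)$ holds, so (2) gives (R) at $a$. Thus the arithmetical set of levels where (R) fails has no least element, and is empty.

Assume (U). By the normal form, take trees $T_i$, for $i=(n,a)$, whose paths correspond one-to-one to the sets $Y$ with $H(a,Y)\wedge\theta(n,a,Y)$. Each has at most one path. Let $g$ be given by (U). By König's lemma, $T_i$ has a path if and only if

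$$\{\sigma\in T_i:\ \sigma(k)\le g(i,k)\text{ for all }k<|\sigma|\}$$

is infinite. This condition is arithmetical, so $Z=\{i:T_i\text{ has a path}\}$ exists. It satisfies (2) by the uniqueness of $Y$.

Assume (b) instead. By uniqueness, the $\Sigma^1_1$ formulas $\exists Y[H(a,Y)\wedge\theta(n,a,Y)]$ and $\exists Y[H(a,Y)\wedge\neg\theta(n,a,Y)]$ are incompatible. A separator, intersected with $\mathbb N\times A$, satisfies (2). ∎

**Proof of (b)⇒(a).** Separating an arithmetical formula from its negation gives $\mathsf{ACA}_0$. Apply Lemma 1. ∎

**Proof of (c)⇒(a).** For a bounded formula $\delta$, apply $\mathsf{BNC}$ to

$$\forall n\,\exists m\,[\exists t\,\delta(n,t)\to\delta(n,m)].$$

Then $\exists t\,\delta(n,t)$ is equivalent to $\exists t\le g(n)\,\delta(n,t)$. This gives $\Sigma^0_1$ comprehension, hence $\mathsf{ACA}_0$.

If each $T_i$ has at most one path, then

$$\forall (i,k)\ \exists m\ \forall f\,[f\text{ is a path of }T_i\to f(k)\le m].$$

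Applying $\mathsf{BNC}$ gives (U). Apply Lemma 1. ∎

This proves the equivalence of (a)–(d).

## 4. The domination principle

**Proof of (c)⇒(e).** Let $F$ be as in (e). It is bounded on each unit interval, so

$$\forall n\,\exists m\,\forall x\,[n\le|x|\le n+1\to F(x)\le m].$$

The formula in brackets is arithmetical in $x$ and the sequence defining $F$. Let $g$ be given by $\mathsf{BNC}$. Let $G$ be the even function that is affine on each $[n,n+1]$ and has $G(n)=g(0)+\dots+g(n)$. Then $G$ is continuous and $G\ge F$. ∎

**Proof of (e)⇒(a).** By Lemma 1, it suffices to derive $\mathsf{ACA}_0$ and then (U). The order matters, since the second step uses the boundedness of continuous functions.

*Step 1: $\mathsf{ACA}_0$.* Let $\delta(n,t)$ be bounded. For each $n\le j$ with $\exists t\le j\,\delta(n,t)$, form the tent function with centre $2n$, radius $2^{-j}$, and height the least such $t$. Let $h_j$ be the sum of these tents.

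For each $x$, the sequence $h_j(x)$ is eventually constant. If $x=2n$ and $\exists t\,\delta(n,t)$, the limit is the least such $t$. Otherwise the limit is $0$. By (e), some continuous $G$ dominates the limit function.

From the code of $G$, compute natural numbers $g(n)\ge G(2n)$. Then $\exists t\,\delta(n,t)$ is equivalent to $\exists t\le g(n)\,\delta(n,t)$, and $\mathsf{ACA}_0$ follows.

*Step 2: (U).* We use the standard embedding of Baire space in the line. Recursively assign to each nonempty finite sequence $\tau$ a nonempty open rational interval $J_\tau$, with closed middle third $M_\tau$, so that:

- $J_{\langle n\rangle}=(2n,2n+1)$;
- the children of $\tau$ receive pairwise disjoint subintervals of $M_\tau$.

For $p\in\mathbb N^{\mathbb N}$, the nested intervals $M_\tau$ with $\tau\subset p$ shrink to a point $x_p$. Incomparable sequences have disjoint intervals. So $x_p\in J_\tau$ exactly when $\tau\subset p$, and a real not of the form $x_p$ lies in only finitely many $J_\tau$.

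Now suppose that each $T_i$ has at most one path. If $\tau=\langle(i,k)\rangle^\frown\sigma$ with $\sigma\in T_i$ and $|\sigma|>k$, let $h_\tau$ be the trapezoid function equal to $\sigma(k)$ on $M_\tau$ and to $0$ outside $J_\tau$. For all other $\tau$, let $h_\tau=0$. List the indices $\tau$ without repetition, so that the $h_\tau$ form a sequence of continuous functions.

Suppose that $x=x_p$, where $p=\langle(i,k)\rangle^\frown f$ and $f$ is a path of $T_i$. Then $h_\tau(x)$ is always $0$ or $f(k)$, and equals $f(k)$ infinitely often. At every other $x$, only finitely many $h_\tau(x)$ are non-zero. Hence $F=\limsup_\tau h_\tau$ exists everywhere, and

$$F(x)=\begin{cases}f(k),&\text{if }x=x_{\langle(i,k)\rangle^\frown f}\text{ for a path }f\text{ of }T_i,\\ 0,&\text{otherwise.}\end{cases}\tag{3}$$

So $F$ is non-zero at no more than one point of each $(2n,2n+1)$, and vanishes outside these intervals. By (e), there is a continuous $G\ge F$.

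For $n=(i,k)$, let $g(i,k)$ be the least natural number bounding $G$ on the rationals of $[2n,2n+1]$. The function $g$ exists in $\mathsf{ACA}_0$. By continuity, $g(i,k)$ bounds $G$ on the whole interval. By (3), $f(k)\le g(i,k)$ for every path $f$ of $T_i$. This is (U). ∎

The proof of the Theorem is complete.

## 5. The consequence for Riemann integration

The function (3) also gives the application highlighted in [ST]. We use the base theory of [ST, Theorem 2.7]. It consists of $\mathsf{ACA}_0^\omega$, which is Kohlenbach's $\mathsf{RCA}_0^\omega$ [Ko] with the functional $\exists^2$ deciding number quantifiers, and quantifier-free countable choice $\mathsf{QF\text{-}AC}^{0,1}$.

**Corollary** ([ST]). *Over $\mathsf{ACA}_0^\omega+\mathsf{QF\text{-}AC}^{0,1}$, suppose that every function $\mathbb R\to\mathbb R$ that is Riemann integrable on each $[-a,a]$ is dominated by a continuous function. Then $\mathsf{ATR}_0$ holds.*

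**Proof.** We verify (U). The function $F$ in (3) exists as a third-order object by $\exists^2$.

It has a bound $B$ on any given $[-a,a]$. Otherwise, choice gives points $x_r\in[-a,a]$ with $F(x_r)>r$ for all $r\in\mathbb N$. Infinitely many of them lie in one interval $(2n,2n+1)$ and are therefore equal, which is impossible.

Every Riemann sum of $F$ on $[-a,a]$ with mesh $\varepsilon$ thus lies between $0$ and $2(a+1)B\varepsilon$. So $F$ is Riemann integrable there, and by hypothesis there is a continuous $G\ge F$.

This $G$ is bounded above on the rationals of each $[2n,2n+1]$. Otherwise, $\exists^2$ finds rationals $q_r$ in that interval with $G(q_r)>r$, and a convergent subsequence contradicts continuity. Define $g$ as at the end of Section 4 and apply Lemma 1. ∎
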